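# A short proof of the Apter–Shelah theorem on strong compactness and supercompactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apter and Shelah showed that every model of GCH has a forcing extension that preserves supercompactness and in which λ-strong compactness and λ-supercompactness agree for all regular λ, apart from the exceptions found by Menas. We give a short proof of the full theorem. Our forcing adds eventually different functions with values in the ladders of a ladder system. An unwanted ultrafilter would turn these into an injective regressive function on a stationary set.

## 1. Introduction

Let κ ≤ λ be regular uncountable cardinals. Then κ is *λ-strongly compact* if $P_\kappa(\lambda)$ carries a κ-complete fine ultrafilter, and *λ-supercompact* if it carries a normal one.

Menas [Me] showed that a measurable limit of λ-supercompact cardinals is λ-strongly compact but need not be λ-supercompact. Magidor [M2] showed that the least strongly compact cardinal can be supercompact. Kimchi and Magidor [KM] made the classes of strongly compact and supercompact cardinals coincide, except at measurable limit points. Apter and Shelah proved the level-by-level version.

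**Theorem (Apter–Shelah [AS]).** *Let $V\models$ ZFC + GCH. There is a cardinal- and cofinality-preserving class generic extension $V[G]\models$ ZFC + GCH such that, for all regular κ ≤ λ:*

*(a) If κ is λ-supercompact in $V$, then it is λ-supercompact in $V[G]$. The converse holds except possibly when $\kappa=\sup\{\delta<\kappa:\delta\text{ is }\lambda\text{-supercompact}\}$.*

*(b) In $V[G]$, κ is λ-strongly compact if and only if it is λ-supercompact, except possibly when κ is a measurable limit of λ-supercompact cardinals.*

The proof in [AS] is the only proof of the full theorem that I know. Later papers extend its technique [AS2] or combine its conclusion with other properties, as in [A]. Goldberg [G] derives the equivalence of strong compactness and supercompactness, with Menas's exceptions, from the Ultrapower Axiom. That result does not give an extension of an arbitrary model of GCH.

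### What is new

We prove the theorem with a different forcing, which removes the main technical steps of [AS].

| Task | In [AS] | Here |
|---|---|---|
| Destroying ultrafilters | A ♣-sequence, its disjointification, and a Δ-system and guessing argument on names (Lemmas 1–3) | Fodor's lemma |
| Analysing the forcing | An equivalence with Cohen forcing after a club is added (Lemmas 4–6) | Closure and chain condition follow directly from the definitions |
| One stage of the iteration | A product over inaccessibles, with two kinds of factors and auxiliary coding cardinals (§3) | One ladder system and one family of functions |
| Lifting embeddings | A minimal ultrapower, with three classes of coordinates in the last step (Lemmas 9 and 13) | Any normal ultrapower, with one recursion in the last step |

The general plan is Apter and Shelah's: add a stationary subset of $\lambda^+$, use it to guide a forcing at λ, and neutralize it by a club that the ultrapower does not see. Destroying and resurrecting a large cardinal goes back to Kunen [Ku]. Ladder systems on non-reflecting stationary sets are the classical examples of almost free families without transversals; see [MS]. The last lifting step uses Magidor's method of partial master conditions [M3], as does [AS]. No lemma of [AS] is used.

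### Conventions and standard facts

We write $q\le p$ when $q$ is stronger. Let ν be regular and uncountable. A forcing is *ν-directed closed* if every directed set of size less than ν has a lower bound. It is *ν-strategically closed* if player II has a strategy for always continuing a decreasing sequence $\langle p_i:i<\nu\rangle$, where $p_0$ is trivial, I moves at odd stages, and II moves at even stages, including limits.

Besides elementary facts about chain conditions and ultrapowers, we use the following textbook results [B, C, F].

**(F1)** In a ν-strategically closed forcing, the intersection of fewer than ν dense open sets is dense. Such a forcing adds no sequences of ground-model elements of length less than ν. It preserves stationary subsets of ν, as does any ν-c.c. forcing.

**(F2)** An *Easton iteration* takes direct limits at inaccessibles and inverse limits elsewhere. Suppose that every inaccessible greater than α exceeds both $|\mathbb P_\alpha|$ and ν. If the iterands in $[\alpha,\beta)$ are ν-directed closed, then so is the quotient $\mathbb P_\beta/G_\alpha$. The same holds for ν-strategic closure. A definable Easton iteration of length Ord preserves ZFC if its tails become arbitrarily strategically closed, by uniformly definable strategies.

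**(F3)** An elementary embedding $j:N_0\to N_1$ lifts to $j:N_0[g]\to N_1[g']$ whenever $g\subseteq\mathbb Q$ and $g'\subseteq j(\mathbb Q)$ are generic over the respective models and $j[g]\subseteq g'$.

## 2. The forcing at one cardinal

In this section λ is regular and uncountable, $\lambda^{<\lambda}=\lambda$, and $2^\lambda=\lambda^+$.

A *ladder system* is a function $c$ on a set of limit ordinals such that each $c(\alpha)$ is a cofinal subset of α. Call $c$ *free* if, for every ordinal β, there is an injective function $t$ on $\{\alpha\in\operatorname{dom}c:\alpha>\beta\}$ with $\beta<t(\alpha)\in c(\alpha)$.

**Lemma 1.** *Let σ be a limit ordinal and $c$ a ladder system with $\operatorname{dom}c\subseteq\sigma$. Suppose that $c\restriction\tau$ is free for all $\tau<\sigma$, and that $E$ is a club in σ disjoint from $\operatorname{dom}c$. Then $c\cup\{(\sigma,E)\}$ is free, and hence so is $c$.*

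*Proof.* Given $\beta<\sigma$, enumerate $\{\beta\}\cup(E\setminus\beta)$ increasingly as $e_0<e_1<\cdots$. Every $\alpha\in\operatorname{dom}c$ above β lies in an open interval $(e_i,e_{i+1})$. Since $c\restriction e_{i+1}$ is free, the ladders indexed in this interval have an injective choice function with values in the interval. Take the union of these functions, and send σ to $e_1$. ∎

### Adding a ladder system

Let $A$ be a set of regular uncountable cardinals at most λ. A condition of $\mathbb R(\lambda,A)$ is a triple $(\sigma,c,\langle C_\kappa:\kappa\in A\rangle)$ such that:

- $\sigma<\lambda^+$, and $c$ is a free ladder system with $\operatorname{dom}c\subseteq\sigma$;
- each $C_\kappa$ is a closed subset of $\sigma+1$ containing $0$ and σ;
- no point of $C_\kappa\cap\operatorname{dom}c$ has cofinality less than κ.

We call σ the *top* of the condition. A condition $(\sigma',c',\vec C')$ extends it if $\sigma'\ge\sigma$, $c'\restriction(\sigma+1)=c$, and $C'_\kappa\cap(\sigma+1)=C_\kappa$ for all $\kappa\in A$.

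Thus the top of a condition never receives a ladder in an extension, and compatible conditions are comparable. We can raise the top to any larger $\tau<\lambda^+$ by adding τ to each $C_\kappa$.

A generic filter gives a ladder system $c$ on a set $S\subseteq\lambda^+$, with $c\restriction\tau$ free for all $\tau<\lambda^+$. For each $\kappa\in A$ it also gives a club $C_\kappa\subseteq\lambda^+$ containing no point of $S$ of cofinality less than κ.

**Lemma 2.**

1. *$\mathbb R(\lambda,A)$ is $\lambda^+$-strategically closed.*
2. *It is κ-directed closed for every $\kappa\in A$.*
3. *If $\theta<\lambda$ is regular and $A$ has no element above θ, then $S_\theta=\{\alpha\in S:|c(\alpha)|=\theta\}$ is forced to be stationary.*
4. *If $B\subseteq A$, then forgetting the clubs indexed by $A\setminus B$ turns a generic filter for $\mathbb R(\lambda,A)$ into one for $\mathbb R(\lambda,B)$.*

*Proof.* Consider a chain of at most λ conditions with no strongest member. Define its *limit* by taking the supremum σ of the tops, taking unions in the other coordinates, and adding σ to each $C_\kappa$. By Lemma 1, the limit is a condition below the chain provided that some club in σ misses the domain of its ladder system.

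(1) Player II raises the top at her successor stages and plays the limit at limit stages. At a limit stage, the earlier tops form the required club.

(2) A directed set of size less than κ is a chain, and we may assume it has no strongest member. Let $E$ be the closure in σ of its set of tops. Each point of $E$ is either a top or a point of $C_\kappa$ of cofinality less than κ. So $E$ is the required club.

(3) Let $r$ force that $\dot K$ is a club in $\lambda^+$. Play θ rounds against the strategy in (1), with I starting below $r$. At each move, I forces an ordinal above the previous top into $\dot K$ and raises the top above that ordinal. Let $(\sigma,c,\vec C)$ be the limit of the play and $E$ its set of tops. Then $|E|=\operatorname{cf}\sigma=\theta$, and $\theta\ge\kappa$ for all $\kappa\in A$. By Lemma 1,
$$\bigl(\sigma+1,\ c\cup\{(\sigma,E)\},\ \langle C_\kappa\cup\{\sigma+1\}:\kappa\in A\rangle\bigr)$$
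is a condition. It extends each of the θ moves, so it forces $\sigma\in\dot K\cap\dot S_\theta$.

(4) The forgetful map π preserves order and the trivial condition. If $s\le\pi(r)$, add the top of $s$ to each forgotten closed set of $r$, and attach these sets to $s$. This gives $r'\le r$ with $\pi(r')=s$. So π is a projection. ∎

### Adding eventually different functions

Work in an extension by $\mathbb R(\lambda,A)$. By Lemma 2(1), our cardinal arithmetic assumptions still hold. A condition of $\mathbb Q(c)$ is a triple $p=(w_p,\xi_p,f_p)$ such that:

- $w_p\subseteq S$, $|w_p|<\lambda$, and $\xi_p<\lambda$;
- $f_p$ is a function on $w_p\times\xi_p$ with $f_p(\alpha,\eta)\in c(\alpha)$.

We call $w_p$ the *support* and $\xi_p$ the *height*. Put $q\le p$ if each coordinate of $q$ includes the corresponding coordinate of $p$, and
$$\alpha\mapsto f_q(\alpha,\eta)\ \text{ is injective on }w_p\quad\text{whenever }\xi_p\le\eta<\xi_q .$$

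For $\beta<\lambda^+$, let $p\restriction\beta$ be obtained by cutting the support down to $w_p\cap\beta$ and keeping the height. This operation preserves order. At most λ conditions have support contained in β, so $|\mathbb Q(c)|\le\lambda^+$.

**Lemma 3.**

1. *The coordinatewise union of a directed set of fewer than λ conditions is its greatest lower bound.*
2. *$\mathbb Q(c)$ is $\lambda^+$-c.c.*
3. *If $\beta\in\lambda^+\setminus S$, $w_q\subseteq\beta$, and $q\le p\restriction\beta$, then $p$ and $q$ are compatible.*
4. *$\mathbb Q(c)$ adds functions $f_\alpha:\lambda\to c(\alpha)$, for $\alpha\in S$, any two of which agree only on a bounded subset of λ.*

*Proof.* (1) By directedness and the regularity of λ, the union is a condition extending each member. Any two points of its support lie in the support of a single member, so every lower bound extends the union.

(2) Since $\lambda^{<\lambda}=\lambda$, the Δ-system lemma shows that among any $\lambda^+$ conditions, two have the same height and agree on their common domain. Their union extends both.

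(3) All points of $w_p\setminus\beta$ exceed β, because $\beta\notin S$. By freeness, choose an injective $t$ on $w_p\setminus\beta$ with $\beta<t(\alpha)\in c(\alpha)$. Extend $f_p\cup f_q$ to $(w_p\cup w_q)\times\xi_q$ by setting
$$f(\alpha,\eta)=t(\alpha)\qquad(\alpha\in w_p\setminus\beta,\ \ \xi_p\le\eta<\xi_q).$$
The resulting condition extends $q$, since it has the same height. It extends $p$, since $q\le p\restriction\beta$, the values of $f_q$ are below β, and $t$ is injective with values above β.

(4) Any $\alpha\in S$ can be added to a support without changing the height. The height of $p$ can be raised to any larger $\xi<\lambda$, by (3) with $\beta=0$ and $q=(\emptyset,\xi,\emptyset)$. So the generic filter defines total functions $f_\alpha$. If $p$ is in the filter and $\alpha\ne\alpha'$ are in $w_p$, then $f_\alpha(\eta)\neq f_{\alpha'}(\eta)$ for all $\eta\ge\xi_p$. ∎

We identify $\mathbb R(\lambda,A)*\mathbb Q(\dot c)$ with its dense set of pairs $(r,p)$ in which $p$ is an actual triple using only ladders of $r$. This is a subset of $H(\lambda^+)$. By Lemmas 2 and 3(1), it is λ-strategically closed, and κ-directed closed for every $\kappa\in A$.

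## 3. The iteration

Assume GCH in $V$. For regular uncountable λ, put
$$A_\lambda=\{\kappa\le\lambda:\kappa\text{ is }\lambda\text{-supercompact in }V\}.$$
If $\kappa\in A_\gamma$, then $\kappa\in A_\lambda$ for every regular $\lambda\in[\kappa,\gamma]$.

Let $\mathbb P$ be the Easton iteration of length Ord that forces with
$$\mathbb R(\lambda,A_\lambda)*\mathbb Q(\dot c)$$
at every regular uncountable λ, and is trivial elsewhere. We use names in $H(\lambda^+)$ at stage λ and omit trivial coordinates. Thus $\mathbb P_\lambda\subseteq H(\lambda)$ and $|\mathbb P_\lambda|\le\lambda$ for regular λ. Let $G$ be generic for $\mathbb P$.

**Lemma 4.** *$\mathbb P$ and its initial segments preserve ZFC, cofinalities, and GCH. The tail after stage λ is $\lambda^+$-strategically closed. If $\kappa\in A_\gamma$, then $\mathbb P_\gamma/G_\kappa$ is κ-directed closed.*

*Proof.* We treat $\mathbb P_\alpha$ by induction on α, and then $\mathbb P$ by the same argument. By the induction hypothesis, Section 2 applies at every earlier stage. The closure assertions and the preservation of ZFC then follow from (F2).

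We claim that for every regular λ of $V$, the extension has only $\lambda^+$ subsets of λ, and the range of each of its λ-sequences of ordinals is covered by a set of size λ in $V$. For $\lambda=\omega$, this follows from $\omega_1$-strategic closure. For $\lambda\ge\alpha$, it follows from $|\mathbb P_\alpha|\le\lambda$. Otherwise, factor the forcing as
$$\mathbb P_\lambda*\mathbb R(\lambda,A_\lambda)*\mathbb Q(\dot c)*\text{tail}.$$
The first and third factors are $\lambda^+$-c.c. and have size at most $\lambda^+$. The other two add no λ-sequences. This proves the claim.

The claim gives preservation of cofinalities, hence of cardinals, and GCH at regular cardinals. If μ is singular of cofinality λ, covering gives $2^\mu=\mu^\lambda\le(\mu^\lambda)^V\cdot2^\lambda=\mu^+$ in the extension. ∎

**Proposition 5.** *Let $\theta<\lambda$ be regular. If λ carries a uniform $\theta^+$-complete ultrafilter in $V[G]$, then $A_\lambda$ has an element above θ.*

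*Proof.* Suppose that $U$ is such an ultrafilter and $A_\lambda$ has no element above θ. The set $S_\theta$ added at stage λ is stationary by Lemma 2(3). It remains stationary in $V[G]$ by Lemmas 3(2) and 4 and (F1).

For $\alpha\in S_\theta$, the function $f_\alpha$ takes at most θ values. So it has a constant value $t(\alpha)<\alpha$ on a set in $U$. Since $U$ is uniform, Lemma 3(4) shows that $t$ is injective. This contradicts Fodor's lemma. ∎

## 4. Preserving supercompactness

Let $\kappa\in A_\gamma$, and let $j:V\to M$ be the ultrapower by any normal fine ultrafilter on $P_\kappa(\gamma)$. Then $j$ has critical point κ, $j(\kappa)>\gamma$, and $M$ is closed under γ-sequences. Since $|P_\kappa(\gamma)|=\gamma$, there are only $\gamma^+$ functions from $P_\kappa(\gamma)$ to $\gamma^+$, and each is bounded. Hence
$$|j(\gamma^+)|=\gamma^+\quad\text{and}\quad j[\gamma^+]\text{ is cofinal in }j(\gamma^+).\tag{1}$$

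The models $V$ and $M$ have the same $H(\gamma^+)$. So for regular $\mu\le\lambda\le\gamma$, being a normal fine ultrafilter on $P_\mu(\lambda)$ is absolute between them. If $\lambda<\gamma$, every such ultrafilter belongs to $H(\gamma^+)$, by GCH. Hence
$$A^M_\lambda=A_\lambda\ \text{ for regular uncountable }\lambda<\gamma,\qquad A_\gamma^M\subseteq A_\gamma.\tag{2}$$

**Proposition 6.** *If $\kappa\in A_\gamma$, then κ is γ-supercompact in $V[G]$.*

*Proof.* Let $\mathbb R*\mathbb Q$ be the forcing at stage γ, and $h*g$ its generic filter. Let $c$, $S$, and $C_\kappa$ be the objects added by $h$. Put $V^*=V[G_\gamma][h][g]$.

Working in $V^*$, we lift $j$ to an embedding with domain $V^*$. Then $\{X\subseteq P_\kappa(\gamma):j[\gamma]\in j(X)\}$ witnesses that κ is γ-supercompact in $V^*$. It still does so in $V[G]$, since the tail adds no γ-sequences.

**Step 1: the iteration of $M$ through stage γ.** By (2), this iteration is
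$$\mathbb P_\gamma*\mathbb R(\gamma,A^M_\gamma)*\mathbb Q(\dot c).$$
Since $|\mathbb P_\gamma|\le\gamma$, the model $M[G_\gamma]$ is closed under γ-sequences in $V[G_\gamma]$. So the two models compute the stage-γ forcing displayed here in the same way. By (2) and Lemma 2(4), forgetting some clubs turns $h$ into a generic filter $h^-$ for $\mathbb R(\gamma,A^M_\gamma)$. The ladder system is unchanged, and so is $\mathbb Q$. We can therefore form the generic extension
$$M^*=M[G_\gamma][h^-][g].$$

Let $x\in V^*$ be a γ-sequence of ordinals. By the $\gamma^+$-c.c. of $\mathbb Q$, it is determined by $g$ and a set in $V[G_\gamma][h]$ of at most γ triples $(i,\zeta,p)$, where $p$ forces $\dot x(i)=\zeta$. Since $\mathbb R$ adds no γ-sequences, this set lies in $V[G_\gamma]$, and hence in $M[G_\gamma]$. So $x\in M^*$. Consequently:

> (∗) Every inner model of ZFC between $M^*$ and $V^*$ is closed under γ-sequences in $V^*$.

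**Step 2: lifting through $G_\gamma$.** In $M^*$, the rest of $j(\mathbb P_\kappa)$ is $\gamma^+$-strategically closed and has at most $j(\gamma^+)$ dense subsets. By (1), we can list these in $V^*$ in length $\gamma^+$. Play the game with I meeting them in turn and II following her strategy from $M^*$. By (∗), every proper initial part of the play lies in $M^*$, so the play continues. This extends $G_\gamma*h^-*g$ to an $M$-generic $H\subseteq j(\mathbb P_\kappa)$. Since $j$ fixes $\mathbb P_\kappa$ pointwise, it lifts to $j:V[G_\kappa]\to M[H]$.

The quotient $\mathbb T=\mathbb P_\gamma/G_\kappa$ is κ-directed closed and has size at most γ. By (∗), the pointwise image of its generic filter lies in $M[H]$. There it is a directed subset of $j(\mathbb T)$ of size at most $\gamma<j(\kappa)$, so it has a lower bound. In $M[H]$, the forcing $j(\mathbb T)$ is $\gamma^+$-directed closed and has at most $j(\gamma^+)$ dense subsets. Build a generic filter containing that lower bound as before. This lifts $j$ to $V[G_\gamma]$.

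**Step 3: lifting through $h$.** Every dense open subset of $j(\mathbb R)$ in the target model has the form $j(F)(j[\gamma])$, where $F\in V[G_\gamma]$ maps $P_\kappa(\gamma)^V$ to dense open subsets of $\mathbb R$. By Lemma 2(1) and (F1), some $r\in h$ belongs to all values of $F$. Then $j(r)\in j(F)(j[\gamma])$. So $j[h]$ generates a generic filter, and we obtain
$$j:V[G_\gamma][h]\to N,\qquad M^*\subseteq N\subseteq V^*.$$

**Step 4: lifting through $g$.** By elementarity, Lemma 3 holds for $j(\mathbb Q)$ in $N$, with $j(\gamma)$ in place of λ.

For $\beta<j(\gamma^+)$, consider the directed set $\{j(p)\restriction\beta:p\in g\}$. By (1), we can choose $\alpha<\gamma^+$ with $\beta\le j(\alpha)$. Then $j(p)\restriction\beta$ depends only on $p\restriction\alpha$, so this set has size at most $\gamma<j(\gamma)$. By (∗) and Lemma 3(1), its union is a condition $m_\beta\in j(\mathbb Q)$. By definition,
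$$m_{\beta'}\restriction\beta=m_\beta\qquad(\beta\le\beta'<j(\gamma^+)).$$

Let $D$ be the set of limit ordinals in $j(C_\kappa)$ whose cofinality in $N$ is at most γ. It is unbounded in $j(\gamma^+)$. By (∗), it is closed under suprema of increasing sequences of length less than $\gamma^+$. The club $C_\kappa$ contains no point of $S$ of cofinality less than κ, and $\gamma<j(\kappa)$. So elementarity gives
$$D\cap j(S)=\emptyset .$$

The forcing $\mathbb Q$ has at most $\gamma^+$ maximal antichains in $V[G_\gamma][h]$. By (1), we can therefore list in $V^*$ the maximal antichains of $j(\mathbb Q)$ belonging to $N$ as $\langle X_i:i<\gamma^+\rangle$. We construct increasing ordinals $\beta_i\in D$ and decreasing conditions $q_i\in j(\mathbb Q)$, for $i<\gamma^+$, such that
$$w_{q_i}\subseteq\beta_i\quad\text{and}\quad q_i\le m_{\beta_i}.$$
Start with $\beta_0=\min D$ and $q_0=m_{\beta_0}$.

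*Successor stages.* Choose $\beta_{i+1}\in D$ above $\beta_i$, above $j(i)$, and above the supports of all members of $X_i$. This is possible by the chain condition. Since $\beta_i\notin j(S)$ and $q_i\le m_{\beta_{i+1}}\restriction\beta_i$, Lemma 3(3) gives a common extension of $q_i$ and $m_{\beta_{i+1}}$. Extend it to a condition $q$ below some $x\in X_i$, and put $q_{i+1}=q\restriction\beta_{i+1}$. This still extends $q_i$, $m_{\beta_{i+1}}$, and $x$, since their supports are contained in $\beta_{i+1}$.

*Limit stages.* Put $\beta_i=\sup_{k<i}\beta_k\in D$, and let $q_i$ be the union of the earlier $q_k$. By (∗) and Lemma 3(1), it is a condition extending them all. It therefore extends every $m_{\beta_k}$ with $k<i$. By Lemma 3(1) again, it extends their union, which is $m_{\beta_i}$.

The $q_i$ generate a filter meeting every $X_i$, so this filter is $N$-generic. If $p\in g$, then the support of $j(p)$ is contained in some $\beta_i$, by (1), and so $q_i\le m_{\beta_i}\le j(p)$. Thus the filter contains $j[g]$, and $j$ lifts to $V^*$. ∎

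## 5. Proof of the theorem

**Proposition 7.** *If κ ≤ λ are regular and κ is λ-strongly compact in $V[G]$, then $\kappa\in A_\lambda$ or $\kappa=\sup(A_\lambda\cap\kappa)$.*

*Proof.* In $V[G]$, every regular $\gamma\in[\kappa,\lambda]$ carries a uniform κ-complete ultrafilter: project a fine κ-complete ultrafilter on $P_\kappa(\lambda)$ by $x\mapsto\sup(x\cap\gamma)$. In particular, κ is measurable there, so it is a limit cardinal.

Fix a regular $\theta<\kappa$. It suffices to prove, by induction on regular $\gamma\in[\kappa,\lambda]$, that
$$A_\gamma\cap(\theta,\kappa]\ne\emptyset .$$

Proposition 5 gives $\mu\in A_\gamma$ above θ. If $\mu\le\kappa$, we are done, so suppose $\kappa<\mu\le\gamma$. The sets $A_\nu\cap(\theta,\kappa]$, for regular $\nu\in[\kappa,\mu)$, decrease with ν and are nonempty by induction. Since μ is an inaccessible above κ, they have a common element δ. Thus $\delta\in A_\nu$ for every regular $\nu\in[\delta,\mu)$.

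We finish with an argument of Magidor [M1]. In $V$, let $j:V\to M$ be the ultrapower by a normal fine ultrafilter on $P_\mu(\gamma)$. Since $j(\delta)=\delta$ and $j(\mu)>\gamma$, elementarity gives $\delta\in A^M_\gamma$. By (2), applied to this ultrapower, $\delta\in A_\gamma$. ∎

By Lemma 4, $V[G]$ satisfies ZFC + GCH and has the same cardinals and cofinalities as $V$. Proposition 6 is the preservation assertion in (a).

Suppose that κ is λ-strongly compact in $V[G]$. By Propositions 6 and 7, one of the following holds:

- κ is λ-supercompact in both $V$ and $V[G]$;
- κ is measurable in $V[G]$, and is a limit of cardinals that are λ-supercompact in both $V$ and $V[G]$.

Since λ-supercompactness implies λ-strong compactness, this proves both (b) and the converse in (a). ∎

## References

[A] A. W. Apter, *L-like combinatorial principles and level by level equivalence*, Bull. Pol. Acad. Sci. Math. 57 (2009), 199–207.

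[AS] A. W. Apter and S. Shelah, *On the strong equality between supercompactness and strong compactness*, Trans. Amer. Math. Soc. 349 (1997), 103–128; arXiv:math/9502232.

[AS2] A. W. Apter and S. Shelah, *Menas' result is best possible*, Trans. Amer. Math. Soc. 349 (1997), 2007–2034; arXiv:math/9512226.

[B] J. Baumgartner, *Iterated forcing*, in Surveys in Set Theory, Cambridge University Press, 1983, 1–59.

[C] J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010, 775–883.

[F] S. D. Friedman, *Fine Structure and Class Forcing*, de Gruyter, 2000.

[G] G. Goldberg, *The Ultrapower Axiom and the equivalence between strong compactness and supercompactness*, arXiv:1810.05058.

[KM] Y. Kimchi and M. Magidor, *The independence between the concepts of compactness and supercompactness*, circulated manuscript.

[Ku] K. Kunen, *Saturated ideals*, J. Symbolic Logic 43 (1978), 65–76.

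[M1] M. Magidor, *On the role of supercompact and extendible cardinals in logic*, Israel J. Math. 10 (1971), 147–157.

[M2] M. Magidor, *How large is the first strongly compact cardinal?*, Ann. Math. Logic 10 (1976), 33–57.

[M3] M. Magidor, *On the existence of nonregular ultrafilters and the cardinality of ultrapowers*, Trans. Amer. Math. Soc. 249 (1979), 97–111.

[MS] M. Magidor and S. Shelah, *When does almost free imply free? (For groups, transversals, etc.)*, J. Amer. Math. Soc. 7 (1994), 769–830.

[Me] T. K. Menas, *On strong compactness and supercompactness*, Ann. Math. Logic 7 (1975), 327–359.
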